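\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\PP}{\mathbf{P}}

\title{Fast Parallel Evaluation of Randomly Wired Monotone Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Circuit Value Problem is $\PP$-complete even for monotone circuits. Some
ensembles of random layered monotone circuits have been argued to remain hard to
evaluate in parallel, because their truth values are slow to saturate. Here it
is proved that these ensembles have no hard phase. For \emph{any} arrangement of
monotone gates of bounded in-degree and \emph{any} input, a circuit of size $N$
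whose successive levels are wired at random can be evaluated exactly, with high
probability, in $O(\log^4 N)$ time on polynomially many processors. This includes
critical AND/OR circuits, which saturate at a depth proportional to their width,
and circuits that saturate only at exponential depth. The proof shows that one
trajectory of the circuit can be computed quickly from another for as long as
neither contains the other. Finally, the same time bound is obtained for circuits
with random truth tables, in the ordered phase and on the critical line.
\end{abstract}

\section{Introduction}

A computational problem that is hard in the worst case may be easy on most
instances, and methods from statistical physics have often helped to find out
where in a random ensemble the hardness lies. The question also makes sense for
parallel computation. The easy problems are then those in $\NC$, which can be
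solved in polylogarithmic time by polynomially many processors. Unless
$\PP=\NC$, the $\PP$-complete problems are not among them. The standard example
is the Circuit Value Problem (CVP), which asks for the outputs of a given Boolean
circuit on a given input. It stays $\PP$-complete when the gates are monotone and
arranged in levels~\cite{Gold,GHR}.

Machta, DeDeo, Mertens and Moore~\cite{MDMM} studied CVP for circuits of width
$L$ in which each gate reads $k$ random sites of the preceding level. In their
monotone ensemble a gate is an OR with probability $p$ and an AND otherwise. They
used the depth at which a level becomes all TRUE or all FALSE as a measure of
parallel complexity. This saturation depth is logarithmic when $p<1/k$ or
$p>1-1/k$. It is proportional to $L$ at the critical point $k=2$, $p=1/2$, and it
is exponential in $L$ when $k\ge3$ and $1/k<p<1-1/k$. They argued that evaluation
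is hard in the last two regimes. They also proved that a random circuit can
always be \emph{generated together with} its solution in polylogarithmic time.

In this paper we show that a \emph{given} random monotone circuit can be solved
in polylogarithmic time as well, in every regime. The saturation depths
of~\cite{MDMM} are not in question, but slow saturation does not imply hardness.
In fact the gates need not be random at all. An adversary may choose the input
and a different monotone gate for every site, provided that the wiring is drawn
afterwards.

The idea is to compare the unknown trajectory of the circuit with a known one.
The sites where they differ form the \emph{damage}. Where damage spreads along
single wires, it can be found by graph reachability. Sequential work is needed
only where two damaged wires interact at a gate. We show that in a monotone
circuit a logarithmic amount of such interaction is enough to make one trajectory
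contain the other. Until that happens, the unknown trajectory can be computed
quickly from the known one. A chain of nested sets has at most $L+1$ members, so
a large random library of trajectories almost always holds one that is either
equal to the unknown trajectory or not yet nested with it. The libraries
themselves are built by divide and conquer.

Several lines of earlier work are related. When gates are added one at a time,
each reading random earlier gates, the circuit has logarithmic depth and CVP is
easy for that reason~\cite{TX,AGM}. The depth here is arbitrary. Damage spreading
in random Boolean networks~\cite{Kauf} goes back to Derrida and
Pomeau~\cite{DP}, and pairs of trajectories in layered random circuits are
studied in~\cite{MMP,MLS}. These papers ask what a circuit remembers or which
function it computes. Correcting approximate trajectories in parallel is the
basis of time-parallel integration~\cite{LMT} and of parallel Newton methods for
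recurrences~\cite{DeepPCR}. Gonzalez et al.~\cite{Gonz} prove polylogarithmic
time bounds for the latter in smooth contracting systems. Our circuits need not
contract, and the critical ones do not. Three ingredients of our algorithm are
borrowed. The set that encloses the damage is a bounding chain in the sense
of~\cite{Huber}. We compute it by a variant of Newton iteration over the Boolean
semiring~\cite{EKL}. From the sampler of~\cite{MDMM} we take the idea of preparing
for every possible number of TRUE sites and then finding a path through the
possibilities.

Section~\ref{sec:model} defines the ensembles and states the results.
Section~\ref{sec:damage} analyzes damage in monotone circuits, and
Sec.~\ref{sec:follow} shows how to compute one trajectory from another.
Section~\ref{sec:fast} combines the two into the evaluation algorithm.
Non-monotone gates are treated in Sec.~\ref{sec:signed}, and
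Sec.~\ref{sec:disc} discusses what remains open.

\section{Randomly Wired Circuit Value Problems}\label{sec:model}

\subsection{Ensembles and results}

A circuit has levels $0,1,\dots,D$ with $L$ sites each, so its size is
$N=L(D+1)$. Level $0$ holds the input. Every other site is a gate, which applies
a Boolean function to $k$ wires. A gate may ignore some or all of its wires. The
source of each wire is chosen independently and uniformly from the preceding
level. We identify a \emph{state} of a level with its set of TRUE sites, and call
the size of this set its \emph{weight}. A \emph{trajectory} is a sequence of
states $x_a,\dots,x_b$ on consecutive levels, each computed by the circuit from
the one before.

The in-degree $k\ge2$ is fixed. The letters $c$ and $C$ denote positive constants
that depend only on $k$ and may change from line to line. Algorithms run on a
concurrent-read, concurrent-write PRAM with $N^{O(1)}$ processors. On this
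machine sorting, pointer jumping and transitive closure take $O(\log N)$
time~\cite{JaJa}.

\begin{theorem}\label{thm:main}
For each fixed $\gamma>0$ there is a randomized algorithm that runs in
$O(\log^4N)$ time and either returns the correct values of all gates or reports
failure. For every choice of monotone gates and every input, the probability of
failure, over the wiring and the coins of the algorithm, is at most $N^{-\gamma}$.
\end{theorem}

If we take $\gamma=1$ and evaluate level by level after a failure, we obtain an
algorithm that is always correct and has expected time $O(\log^4N)$. By
conditioning, the theorem applies to any joint distribution of monotone gates and
inputs that is independent of the wiring. It also applies if some levels consist
entirely of decreasing gates, such as NOR and NAND. To see this, complement the
state of level $n$ whenever an odd number of the levels $1,\dots,n$ are
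decreasing. All gates then become monotone.

For general gates we use \emph{signed wiring}, in which each wire is also negated
independently with probability $1/2$. The gates are independent of one another
and of the wiring, and each has its own distribution, which may be a point mass.
A wire is \emph{pivotal} if flipping its value alone changes the output of its
gate. The average sensitivity of a gate is its expected number of pivotal wires
when they carry uniformly random bits. Let $\lambda_n$ be the expected average
sensitivity of a uniformly chosen gate of level $n$, and put
\[
\Lambda=\max_{0\le a\le b\le D}\ \prod_{n=a+1}^{b}\lambda_n\ \ge 1 .
\]

\begin{theorem}\label{thm:signed}
There is a deterministic algorithm that evaluates every circuit correctly and has
the following property. For each fixed $\gamma>0$, under signed wiring and for
every input, it finishes in $O(\log^3N\,\log(N\Lambda))$ time with probability at
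least $1-N^{-\gamma}$.
\end{theorem}

\subsection{Damage and junctions}

Let $x$ and $y$ be two trajectories of the same circuit. The damage $\Delta_n$ is
the symmetric difference of $x_n$ and $y_n$, and $d_n=|\Delta_n|$.

Given a set $G$ of sites at level $n$, call a wire into level $n+1$ \emph{free}
if its source is in $G$. Fix all other wires to the values they carry under $y$.
Each gate $v$ then becomes a \emph{residual function} $g_v$ of its free wires. We
treat these as separate variables even if they share a source. Relative to $G$,
the gate is \emph{frozen} if $g_v$ is constant, a \emph{relay} if $g_v$ depends on
exactly one variable, and a \emph{junction} otherwise.

The \emph{pattern} of a gate specifies its Boolean function, which of its wires
are free, and the values of the other wires. Given the circuit up to level $n$,
the gates of level $n+1$, together with their wires, are independent. If their
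patterns are also given, the sources of the free wires are independent and
uniform in $G$.

When discussing a single step we drop the index $n$ and mark quantities at level
$n+1$ with a prime. Angle brackets denote the expectation over that step, given
the circuit up to level $n$. Let $\kappa$ be the expected number of junctions at
level $n+1$ relative to $\Delta_n$, and define
\begin{equation}\label{eq:nu}
\delta=\av{d'},\qquad \epsilon=\frac1{1+\delta},\qquad \nu=\min\{1,\kappa\epsilon\}.
\end{equation}
Roughly, $\epsilon$ measures the relative fluctuations of the damage, and $\nu$
is the number of junctions per damaged site. We will see that the sum of $\nu$
over the levels controls the parallel time.

\section{Analysis of Damage in Monotone Circuits}\label{sec:damage}

In this section the gates are fixed monotone functions and the wiring is
unsigned. Two states are \emph{nested} if one contains the other, equality
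included. By monotonicity, nested trajectories stay nested. Fix levels $a\le b$
and states $x_a,y_a$. Let $\sigma$ be the first level at which $x$ and $y$ are
nested, or $b$ if that comes first.

\begin{proposition}\label{prop:budget}
For all monotone gates and all $x_a,y_a$,
\[
\E\sum_{n=a}^{\sigma-1}\nu_n\le C\ln N .
\]
\end{proposition}

There are two kinds of damaged site. For a pair of states that is not nested,
write
\[
A=|x\setminus y|,\quad B=|y\setminus x|,\quad \theta=A/d,\quad m=2\theta-1,
\quad \phi=\theta(1-\theta)=\frac{1-m^2}{4}.
\]
For a nested pair put $\phi=0$.

The critical ensemble illustrates the mechanism. Averaging over two-input AND and
OR gates with $p=1/2$ gives $\av{A'}=A(1-B/L)$ and $\kappa=d^2/L$. Thus the two
kinds of damage annihilate each other at a rate comparable to the rate at which
junctions form. For general gates the damage can also be amplified, and we need
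two arguments. The first shows that junctions increase any imbalance $m$ between
the two kinds. The second shows that balanced damage can meet many junctions only
by using up a bounded reserve of sensitivity.

\subsection{A single gate}

Condition on the pattern of a gate relative to $\Delta$, and let $g$ be its
residual function, of $j\le k$ variables. The set $S$ of free wires that are TRUE
under $x$ contains each free wire independently with probability $\theta$. The
free wires that are TRUE under $y$ form its complement $S^c$. Put
\[
\alpha=\Pr[g(S)=1,\ g(S^c)=0],\qquad \beta=\Pr[g(S)=0,\ g(S^c)=1],
\]
and let $I$ be the expected number of variables of $g$ that are pivotal at $S$.
All three vanish for a frozen gate. For a relay, $\alpha=\theta$,
$\beta=1-\theta$ and $I=1$.

For junctions we use Katona's intersecting shadow theorem~\cite{Katona}. It
states that if any two members of a family of $r$-element sets share at least
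$i$ elements, where $1\le i\le r$, then the number of $(r-i)$-element sets
contained in some member is at least the size of the family.

\begin{lemma}\label{lem:gate}
There is $m_0\in(0,1/2]$, depending only on $k$, such that every monotone
junction satisfies
\begin{align}
\alpha+\beta&\ge2^{1-k},\label{eq:g1}\\
(1-\theta)\alpha-\theta\beta&\ge2^{2-k}\phi\, m&&\text{if }m\ge0,\label{eq:g2}\\
I&\ge\alpha+\beta+2^{-k}&&\text{if }|m|\le m_0.\label{eq:g3}
\end{align}
\end{lemma}

\begin{proof}
Write $\bar\theta=1-\theta$. The cases where $S$ is full or empty give
$\alpha+\beta\ge\theta^j+\bar\theta^j\ge2^{1-k}$.

Let $\mathcal F=\{S:g(S)=1,\ g(S^c)=0\}$, and let $W_\ell$ be the number of its
members of size $\ell$. By monotonicity, $\mathcal F$ is closed under taking
supersets and any two of its members intersect. We have $W_0=0$ and $W_j=1$. Also
$W_1=0$, because a singleton in $\mathcal F$ would make $g$ equal to that variable.

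For $1\le\ell\le j/2$, the complements of the $\ell$-element members have size
$j-\ell$, and any two of them share at least $j-2\ell+1$ elements. By Katona's
theorem they contain at least $W_\ell$ sets of size $\ell-1$. The complements of
these sets belong to $\mathcal F$, so $W_{j+1-\ell}\ge W_\ell$.

Now $\alpha=\sum_\ell W_\ell\theta^\ell\bar\theta^{j-\ell}$, and $\beta$ is the
same sum with $\theta$ and $\bar\theta$ exchanged. Pairing $\ell$ with $j+1-\ell$
gives
\[
\bar\theta\alpha-\theta\beta=\sum_{1\le\ell\le j/2}(W_{j+1-\ell}-W_\ell)
\left(\theta^{j+1-\ell}\bar\theta^{\ell}-\theta^{\ell}\bar\theta^{j+1-\ell}\right).
\]
For $\theta\ge1/2$ every term is nonnegative. The term $\ell=1$ equals
$\phi(\theta^{j-1}-\bar\theta^{j-1})\ge\phi\,m\,\theta^{j-2}$, which proves
Eq.~\eqref{eq:g2}.

Finally, $2(\bar\theta\alpha-\theta\beta)=(\alpha-\beta)-m(\alpha+\beta)$ and
$\alpha-\beta=\E g(S)-\E g(S^c)$. The derivative of $\E g(S)$ with respect to
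$\theta$ is $I$, by the Margulis--Russo formula~\cite{OD}. Hence
$(\alpha-\beta)/m\to I$ as $m\to0$. Dividing Eq.~\eqref{eq:g2} by $m$ and taking
this limit gives $I\ge\alpha+\beta+2^{1-k}$ at $m=0$. Equation~\eqref{eq:g3}
follows by continuity, since there are finitely many functions $g$.
\end{proof}

\subsection{Unbalanced damage}

\begin{lemma}\label{lem:phi}
If $x$ and $y$ are not nested, then
$\av{\phi'}\le\phi\,[1-c(\epsilon+m^2\nu)]$.
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ if necessary, assume $m\ge0$, and put $q=1-\theta$.
Condition on all patterns and on the set $\Delta'$. Let $\rho$ be the fraction of
$\Delta'$ that consists of junctions, with $\rho=0$ if $\Delta'$ is empty.

Each $v\in\Delta'$ lies in $y'\setminus x'$ independently, with probability
$q_v=\beta/(\alpha+\beta)$ computed for $g_v$. A relay has $q_v=q$. A junction has
$q-q_v\ge2^{2-k}\phi m$, by Eq.~\eqref{eq:g2} and $\alpha+\beta\le1$. Two distinct
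damaged sites $v,w$ are of opposite kinds with probability
\[
2\phi-(q-q_v)(1-2q)-(q-q_w)(1-2q_v)\le2\phi-m(q-q_v)-m(q-q_w).
\]
The number of such unordered pairs is $d'^2\phi'$. For $d'\ge1$ the conditional
mean of $\phi'$ is therefore at most
\[
\phi\Big(1-\frac1{d'}\Big)\big(1-2^{2-k}m^2\rho\big)
\le\phi\Big[1-\frac12\Big(\frac1{1+d'}+2^{2-k}m^2\rho\Big)\Big].
\]
The bound on the right also holds for $d'=0$. Jensen's inequality gives
$\av{1/(1+d')}\ge\epsilon$. By independence of the gates, Jensen's inequality and
Eq.~\eqref{eq:g1},
\[
\av\rho=\sum_v\Pr[v\text{ is a damaged junction}]
\av{\frac1{1+|\Delta'\setminus\{v\}|}}\ge2^{1-k}\kappa\epsilon\ge2^{1-k}\nu .
\qedhere
\]
\end{proof}

Thus $\phi$, stopped at $\sigma$, is a supermartingale with values in $[0,1/4]$.
Summing its drift gives
\begin{equation}\label{eq:noise}
\E\sum_{n=a}^{\sigma-1}\phi_n\epsilon_n\le C .
\end{equation}
Before $\sigma$ we have $A,B\ge1$, so $\phi\ge1/(2L)$. Lemma~\ref{lem:phi} and
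concavity then show that $\ln(\phi+1/(2L))$ decreases in expectation by at least
$c\,m^2\nu$ at each step. This quantity stays in an interval of length at most
$\ln(1+L)$, so
\begin{equation}\label{eq:unbal}
\E\sum_{n=a}^{\sigma-1}m_n^2\nu_n\le C\ln N .
\end{equation}
It remains to control the levels at which $m$ is small.

\subsection{Balanced damage}

Let $h_n(t)$ be the expected total number of TRUE sites on levels $n,\dots,D$
when level $n$ has weight $t$. It depends on the state only through $t$, because
the wiring is symmetric. Define the \emph{response}
\[
F_n(t)=h_n(t+1)-h_n(t)\quad(0\le t<L),\qquad F_n(L)=1.
\]
Comparing two nested states that differ at one site shows that
\begin{equation}\label{eq:range}
1\le F_n(t)\le N .
\end{equation}
The next lemma says that, up to fluctuations, a level that amplifies
perturbations by a factor $\lambda$ reduces the remaining response by that factor.

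\begin{lemma}\label{lem:response}
Suppose level $n<D$ has weight $t$, with $1\le t\le L-2$. Let $\lambda L$ be the
expected number of pivotal wires into level $n+1$, and suppose $\lambda>0$. Then
\[
\av{\ln F_{n+1}(t')}\le\ln F_n(t)-\ln\lambda
+\frac{C\ln N}{\lambda(L-t)}+\frac kt+\frac k{L-t-1}.
\]
\end{lemma}

\begin{proof}
Write $\av{\cdot}_\tau$ for the average when the $kL$ wires into level $n+1$ are
independently TRUE with probability $\tau$. Then
$h_n(t)=t+\av{h_{n+1}(t')}_{t/L}$. Let $Z$ be the number of these wires that are
both FALSE and pivotal. Flipping such a wire raises $t'$ by one, so
differentiating wire by wire gives
\[
\frac{d}{d\tau}\av{h_{n+1}(t')}_\tau=\frac{\av{Z\,F_{n+1}(t')}_\tau}{1-\tau}.
\]
Integrating from $t/L$ to $(t+1)/L$ and using Eq.~\eqref{eq:range}, we find
\begin{align}
F_n(t)&=1+\int_0^1\frac{\av{Z\,F_{n+1}(t')}_{(t+u)/L}}{L-t-u}\,du\notag\\
&\ge\frac1{L-t}\int_0^1\av{(Z+1/N)\,F_{n+1}(t')}_{(t+u)/L}du .\label{eq:int}
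\end{align}

For any positive function $Y$ of the wire values, Jensen's inequality gives
$\ln\av Y_{\tilde\tau}\ge\av{\ln Y}_\tau-\mathrm{KL}$. Here $\mathrm{KL}$ is the
relative entropy of the wire values at $\tau$ with respect to those at
$\tilde\tau$. For $\tau=t/L$ and $\tilde\tau=(t+u)/L$,
\[
\mathrm{KL}\le kL\,\frac{(\tilde\tau-\tau)^2}{\tilde\tau(1-\tilde\tau)}
\le\frac kt+\frac k{L-t-1}.
\]
Taking the logarithm of Eq.~\eqref{eq:int} therefore yields
\begin{equation}\label{eq:logF}
\ln F_n(t)\ge\av{\ln F_{n+1}(t')}+\av{\ln(Z+1/N)}-\ln(L-t)-\frac kt-\frac k{L-t-1}.
\end{equation}

Whether a wire is pivotal does not depend on its own value, so $Z$ has mean
$\mu=\lambda(L-t)\le kN$. Since $Z$ is a sum of independent terms in $[0,k]$, its
variance is at most $k\mu$. With $w=Z/\mu$ we have
\[
\ln(Z+1/N)\ge\ln\mu+(w-1)-4\ln(kN^2)\,(w-1)^2 .
\]
For $w\ge1/2$ this follows from $\ln w\ge(w-1)-(w-1)^2$. For $w<1/2$ the right
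side is at most $-\ln N$. Averaging gives
$\av{\ln(Z+1/N)}\ge\ln\mu-C\ln N/\mu$, and we substitute this in
Eq.~\eqref{eq:logF}.
\end{proof}

Junctions make balanced damage grow more slowly than the factor $\lambda$. The
product of response and damage should therefore shrink. Define
\[
\Psi_n=\ln F_n(|x_n|)+\ln(1+d_n),\qquad 0\le\Psi_n\le2\ln N .
\]

\begin{lemma}\label{lem:psi}
If $x$ and $y$ are not nested and $|m|\le m_0$, then
$\av{\Psi'}-\Psi\le-c\nu+C\epsilon\ln N$.
\end{lemma}

\begin{proof}
If $\delta<8k$, then $\epsilon\ge1/(8k+1)$, and the claim follows from the range
of $\Psi$ and $\nu\le1$. So assume $\delta\ge8k$. A damaged gate needs a free
wire, which gives $\delta\le kd$ and $d\ge8$. Put $t=|x|$. Since $|m|\le1/2$,
\[
t\ge A\ge d/4,\qquad L-t\ge B\ge d/4,\qquad L-t-1\ge d/8 .
\]

We count the wires that are free and pivotal under $x$ in two ways. Whether a
wire is pivotal is independent of its own source, so their expected number is
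$\lambda d$. Conditioning on patterns, it is also the expected sum of $I$ over
the gates. By Eq.~\eqref{eq:g3} and the values for frozen gates and relays,
\[
\lambda d\ge\delta+2^{-k}\kappa\ge\delta\,(1+2^{-k}\nu).
\]
In particular $\lambda(L-t)\ge\delta/4$. The three error terms in
Lemma~\ref{lem:response} thus add up to at most $C\epsilon\ln N$. Also
$\av{\ln(1+d')}\le\ln\delta+1/\delta$. Hence
\[
\av{\Psi'}-\Psi\le-\ln\frac{\lambda d}{\delta}+C\epsilon\ln N
\le-2^{-k-1}\nu+C\epsilon\ln N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:budget}]
We mark out \emph{stretches} among the levels before $\sigma$. When no stretch is
open, one opens as soon as $|m|\le m_0/2$. It closes at the first later level
where $|m|>m_0$, or at $\sigma$, and it does not include that level. Outside the
stretches $|m|>m_0/2$, so by Eq.~\eqref{eq:unbal} those levels contribute at most
$C\ln N$.

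Let $R$ be the number of stretches. Between two successive stretches, $\phi$
crosses the interval $[(1-m_0^2)/4,\ (1-m_0^2/4)/4]$ upwards. By Doob's
inequality~\cite{Will}, a nonnegative supermartingale makes at most $u/(v-u)$
upcrossings of $[u,v]$ in expectation. Hence $\E R\le C$.

Over one stretch $\Psi$ falls by at most $2\ln N$. Summing Lemma~\ref{lem:psi}
over the levels inside stretches gives
\[
c\,\E\sum_{\text{inside}}\nu_n\le2\ln N\;\E R+C\ln N\;\E\sum_{\text{inside}}\epsilon_n .
\]
Inside a stretch $\phi\ge3/16$, so the last expectation is at most $C$ by
Eq.~\eqref{eq:noise}.
\end{proof}

\section{Following a Reference Trajectory}\label{sec:follow}

Suppose we know a trajectory $y$ on levels $a,\dots,b$, which we call the
\emph{reference}, and we are given a state $x_a$. This section shows how to
compute the trajectory of $x_a$. It applies to arbitrary gates, with signed or
unsigned wiring.

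\subsection{Sweeps}

Suppose $x_s$ is known. The \emph{envelope} started at $s$ is the sequence of
sets defined by $G_s=\Delta_s$ and
\[
G_{n+1}=\{\text{gates of level $n+1$ that are not frozen relative to }G_n\}.
\]
By induction $\Delta_n\subseteq G_n$. Each site $v$ of the envelope has a
\emph{rank} $r(v)$. Sites of $G_s$ have rank $0$. A relay has the rank of the
source of the wire on which it depends. The rank of a junction is one more than
the largest rank among the sources of its free wires. Put
$H=\lceil\log_2L\rceil+2$.

\begin{lemma}\label{lem:sweep}
There is an $O(\log N)$ time procedure, called a \emph{sweep}, that takes $y$ and
$x_s$ and returns a correct initial segment of the trajectory of $x_s$. The
segment reaches level $e$ whenever all ranks on levels $s,\dots,e$ are at most $H$.
\end{lemma}

\begin{proof}
Draw an edge $u\to v$ if a wire from $u$ to $v$ is pivotal under $y$, and compute
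the transitive closure of this graph. An edge that starts in the envelope ends in
it, and every relay receives an edge from the site on which it depends.

Let $U_0$ be the set of sites reachable from $G_s$, including $G_s$ itself. To
form $U_r$, add to $U_{r-1}$ all gates that are not frozen relative to it, and
then all sites reachable from these. Enlarging the set of free wires cannot
freeze a gate, so $U_r$ lies inside the envelope. By induction, $U_r$ contains
every site of rank at most $r$. Indeed, a junction of rank $r$ has all its free
sources in $U_{r-1}$ and is added, and relays are then reached along edges. With
the transitive closure at hand, each round takes constant time. Under the
hypothesis on ranks, $U_H$ equals the envelope up to level $e$.

Outside $U_H$ we assign the values of $y$. Inside it, pointer jumping expresses
each relay as a copy or negation of a junction or of a site of $G_s$. We then run
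$H$ constant-time rounds, each of which evaluates the junctions whose inputs are
known and updates their relays. Round $r$ settles all sites of rank $r$ up to
level $e$. Any site left over is set to FALSE. Finally we check all gates in
parallel and keep the longest correct initial segment.
\end{proof}

We repeat sweeps, each starting where the previous one ended. Starting later does
no harm. The envelope started at $s'\ge s$ lies inside the one started at $s$,
and its ranks are no larger. This follows by induction on the level, since fixing
more wires cannot turn a relay into a junction.

\subsection{The number of sweeps}

Fix a set of pairs of states that includes all equal pairs. Let $\sigma$ be the
first level at which $(x_n,y_n)$ belongs to this set, or $b$ if that comes first.

\begin{proposition}\label{prop:follow}
Let $K\ge1$, and suppose that $\E\sum_{n=s}^{\sigma-1}\nu_n\le K$ for every
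starting level $s$ and every starting pair. Then for any fixed $x_a,y_a$ and any
integer $j\ge1$, with probability at least $1-2^{-j}$, at most $CjK$ sweeps
compute $x_a,\dots,x_\sigma$.
\end{proposition}

\begin{proof}
For the analysis, we cut the levels into \emph{epochs}. In an epoch that starts
at $s$, take the envelope started at $s$ and put
\[
Q_n=\frac1{|G_n|}\sum_{v\in G_n}2^{r(v)},
\]
with $Q_n=0$ if $G_n$ is empty. Thus $Q_s=1$. The epoch ends at the first level
where $Q_n>3/2$, or at $\sigma$. In the former case the next epoch starts at that
level.

Before the end of an epoch every rank is at most $\log_2(3L/2)$. At its last
level ranks can be larger by at most one, so none exceeds $H$. Hence the number of
sweeps needed is at most the number $X$ of epochs.

Consider a level $n$ before the end of an epoch. Since $Q_n\le3/2$, at least half
the sites of $G_n$ have rank $0$. These are copies or negations of damaged sites,
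so
\begin{equation}\label{eq:half}
d_n\ge|G_n|/2 .
\end{equation}
Condition on the patterns relative to $G_n$. They determine $G_{n+1}$ and its set
$J$ of junctions. The free sources are uniform in $G_n$, so the mean of $2^{r(v)}$
is $Q_n$ for a relay and at most $2kQ_n$ for a junction. Therefore, reading $0/0$
as $0$,
\begin{equation}\label{eq:Q}
\av{Q_{n+1}}-Q_n\le3k\av{|J|/|G_{n+1}|}.
\end{equation}

We bound the right side in terms of $\nu_n$. If $G_n$ is replaced by $\Delta_n$,
the probability that a wire is free falls by at most a factor of two, by
Eq.~\eqref{eq:half}. The probabilities that it is fixed to TRUE or to FALSE do not
fall. Comparing pattern by pattern gives $\av{|J|}\le2^k\kappa_n$.

Next, a sum $T$ of independent indicators satisfies
\[
\E\frac1{1+T}=\int_0^1\E z^T\,dz\le\int_0^1e^{-(1-z)\E T}\,dz
\le\min\Big\{1,\frac1{\E T}\Big\}.
\]
For $T_v=|\Delta_{n+1}\setminus\{v\}|$, whose mean is at least $\delta_n-1$, this
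is at most $3\epsilon_n$. If $v\in J$, then $|G_{n+1}|\ge1+T_v$, and $T_v$ is
independent of the event $v\in J$. Summing over $v$ gives
\[
\av{|J|/|G_{n+1}|}\le\min\{1,\ 3\cdot2^k\kappa_n\epsilon_n\}\le3\cdot2^k\nu_n .
\]

Over each epoch but the last, $Q$ rises by more than $1/2$. Over the last it falls
by at most $1$. Summing Eq.~\eqref{eq:Q} over all steps thus gives
$\E X\le3+18k2^kK$. By Markov's inequality, the probability that more than $CK$
epochs occur is at most $1/2$. The same bound holds afresh at the start of any
epoch, because the later levels are independent of the past. Applying it $j$
times completes the proof.
\end{proof}

\section{Fast Evaluation of Monotone Circuits}\label{sec:fast}

We now prove Theorem~\ref{thm:main}. Put
\[
M=\lceil4N^{\gamma+2}\rceil,\qquad \eta=\frac{N^{-\gamma}}{2DM}.
\]
By Propositions~\ref{prop:budget} and~\ref{prop:follow}, a budget of
$O(\log^2N)$ sweeps suffices to follow $x$ from a reference until the two are
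nested, except with probability $\eta$. To \emph{follow} a reference will mean to
run this many sweeps, which takes $O(\log^3N)$ time.

\subsection{The construction}

Bisect the interval of levels $[0,D]$ repeatedly. This gives a binary tree of
\emph{blocks} $[a,b]$ in which adjacent blocks share an endpoint. Each block has a
\emph{solver}, which takes a state $x_a$ and either returns its trajectory through
the block or fails. For a block of length one, the solver evaluates the gates
directly.

A longer block has a \emph{library} of trajectories, built as follows. For each
weight $t=0,\dots,L$, draw $M$ independent uniformly random states of weight $t$
at level $a$.\footnote{This can be done by sorting random keys of $O(\log N)$
bits. The probability of any tie can be made smaller than any fixed inverse power
of $N$. We report failure if one occurs, and absorb this by increasing $\gamma$.}
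Run the solver of the first half of the block on each state, and then the solver
of the second half on the result. Keep the trajectories for which both succeed.

Given $x_a$, the solver of the block takes every library trajectory whose initial
weight is $|x_a|$ and follows all of these references in parallel. The
\emph{candidates} are $x_a$, all states returned by the sweeps, and all states of
the references, each labeled by its level. The solver applies one level of the
circuit to each candidate and links it to the result, if that is also a
candidate. Pointer jumping then finds the path that starts at $x_a$. If the path
reaches level $b$, it is returned, and otherwise the solver fails. So the solver
is never wrong, and it succeeds exactly when each $x_n$ is a candidate.

A solver uses only its own library and makes no recursive calls, so it takes
$O(\log^3N)$ time. We build the libraries from the bottom of the tree upwards,
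treating all blocks of a given height in parallel. Then we run the solver of
$[0,D]$ on the input. The total time is $O(\log^4N)$, and the number of processors
is polynomial.

\subsection{The probability of failure}

Let $f(\mathcal B)$ be the failure probability of the solver of a block
$\mathcal B=[a,b]$, maximized over fixed initial states. It is zero for blocks of
length one. If $\mathcal B$ has halves $\mathcal B_1$ and $\mathcal B_2$, we claim
that
\begin{equation}\label{eq:fail}
f(\mathcal B)\le f(\mathcal B_1)+f(\mathcal B_2)+\frac{D(L+1)}{M+1}+M\eta .
\end{equation}

First, the failure probability depends on $x_a$ only through its weight $t$. To
see this, permute the sites of level $a$ simultaneously in $x_a$, in the sources
of the wires leaving that level, and in the random initial states of all blocks
that begin at $a$. The distribution of wiring and libraries is unchanged, and so
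is the success of every solver. We may therefore take $x_a$ to be a uniformly
random state of weight $t$, independent of everything else. Call its trajectory
$y^0$. Let $y^1,\dots,y^M$ be the true trajectories of the $M$ states of weight $t$
drawn for $\mathcal B$, whether or not they were kept.

Let $\Omega$ be the set of initial states on which the solvers of $\mathcal B_1$
and $\mathcal B_2$ succeed in turn. For $i\ge1$, the trajectory $y^i$ is in the
library exactly when $y^i_a\in\Omega$. The state that reaches the midpoint is
independent of the wiring and libraries of $\mathcal B_2$, so
\[
\Pr[y^0_a\notin\Omega]\le f(\mathcal B_1)+f(\mathcal B_2).
\]
The set $\Omega$ is determined by the wiring and the libraries of the smaller
blocks. Given these, the states $y^0_a,\dots,y^M_a$ are independent and
identically distributed.

Fix a level $n$ with $a<n\le b$. Call an index $i\in\{0,\dots,M\}$ \emph{isolated}
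at $n$ if $y^i_a\in\Omega$ and, for every $j\ne i$ with $y^j_a\in\Omega$, the
states $y^i_n$ and $y^j_n$ are nested and unequal. The states of the isolated
indices form a strictly increasing chain of subsets of the level. There are thus
at most $L+1$ isolated indices, and by exchangeability
\[
\Pr[\,0\text{ is isolated at }n\,]\le\frac{L+1}{M+1}.
\]

Suppose that $y^0_a\in\Omega$ and that $0$ is not isolated at $n$. Then for some
reference $y^j$ in the library, either $y^j_n=x_n$ or the two states are not
nested. In the first case $x_n$ is a candidate. In the second case the two
trajectories were not nested at any earlier level either. Following $y^j$ then
produces $x_n$, unless the budget of sweeps runs out before the nesting level.
The initial states are independent of the wiring, so this exception has
probability at most $\eta$ for each $j$. A union bound over $n$ and $j$ proves
Eq.~\eqref{eq:fail}.

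Fewer than $D$ blocks have length greater than one. Summing Eq.~\eqref{eq:fail}
over them gives
\[
f([0,D])\le\frac{D^2(L+1)}{M+1}+DM\eta\le N^{-\gamma},
\]
which proves Theorem~\ref{thm:main}.\qed

\section{Non-Monotone Connectives}\label{sec:signed}

We now prove Theorem~\ref{thm:signed}. Here $\sigma$ is the first level at which
$x$ and $y$ are equal, or the end of the block. Under signed wiring, the values
carried by the wires under $x$ are uniform bits, independent of the sources.
Given the pattern of a gate relative to $\Delta$, its free wires therefore carry a
uniform vector $\xi$ of signs under $x$, and $-\xi$ under $y$.

Write the residual function $g$ with values $\pm1$, and let $\hat g(S)$ be its
Fourier coefficients. The probability that the gate is damaged and the expected
number of its pivotal free wires are~\cite{OD}
\[
\Pr[g(\xi)\ne g(-\xi)]=\sum_{|S|\text{ odd}}\hat g(S)^2,\qquad
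I=\sum_S|S|\,\hat g(S)^2 .
\]
The second is at least the first, term by term. An affine function with values
$\pm1$ depends on at most one variable, so a junction has a nonzero coefficient
with $|S|\ge2$. This coefficient has magnitude at least $2^{1-k}$, so for a
junction the difference is at least a constant $c>0$. Counting free pivotal wires
in two ways, as in Lemma~\ref{lem:psi}, gives
\begin{equation}\label{eq:signed}
\lambda_{n+1}d_n\ge\delta_n+c\kappa_n\ge\delta_n(1+c\nu_n).
\end{equation}

The role of the response is now played by
$\Lambda_n=\max_{b\ge n}\prod_{i=n+1}^b\lambda_i$. It satisfies
$1\le\Lambda_n\le\Lambda$ and $\Lambda_n\ge\lambda_{n+1}\Lambda_{n+1}$. Put
$V_n=\Lambda_nd_n$. Equation~\eqref{eq:signed} gives $\av{V'}\le V/(1+c\nu)$.
Before $\sigma$ we have $V\ge1$, so by concavity $\ln(1+V)$ decreases in
expectation by at least a constant times $\nu$ at each step. Hence, from any
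starting level and pair,
\[
\E\sum_{n<\sigma}\nu_n\le C\ln(1+L\Lambda).
\]
Once the trajectories are equal the envelope is empty, and one more sweep
finishes the block. By Proposition~\ref{prop:follow}, a single reference thus
lets us cross a whole block in $O(\log N\log(N\Lambda))$ sweeps, except with
probability $N^{-\gamma-1}$.

For each block we now compute just one reference, the trajectory of the all-FALSE
state. On the first half of the block it is already known. We continue it through
the second half by sweeping, with the reference of that half, until the end is
reached. Each sweep advances at least one level, so this always terminates. Lastly
we compute the trajectory of the input from the reference of $[0,D]$.

There are at most $D$ such computations, arranged in $O(\log N)$ parallel stages.
In each of them the starting pair is independent of the levels being crossed. A
union bound proves Theorem~\ref{thm:signed}.\qed

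\medskip
As an example, let every entry of every truth table be TRUE independently with
probability $q$. This is the feedforward version of Kauffman's model~\cite{Kauf}.
Negating wires does not change the distribution of the gates, so the signs may be
omitted. Here $\lambda_n=2kq(1-q)$, and evaluation takes $O(\log^4N)$ time with
high probability whenever
\[
2kq(1-q)\le1 .
\]
This is the ordered phase of Derrida and Pomeau~\cite{DP} together with its
critical line. It includes circuits of uniformly random two-input gates.

\section{Discussion}\label{sec:disc}

We have shown that random wiring alone makes monotone CVP easy to solve in
parallel. The transitions found in~\cite{MDMM} are transitions in the saturation
depth, and polylogarithmic evaluation is possible on both sides of them and at the
critical point. For monotone ensembles, solving a given instance is therefore no
harder than sampling an instance with its solution, up to polylogarithmic factors
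in time and polynomial factors in processors.

The algorithm does not require the circuit to forget its input. It requires only
that two trajectories become nested after little interaction. Monotonicity enters
through Lemma~\ref{lem:gate}, by which junctions favor the more common kind of
damage, and through the bounded positive response of Eq.~\eqref{eq:range}, which
limits how much amplification a trajectory can accumulate.

The number of processors is a large polynomial, and we have not tried to reduce
it. Our constants grow with the in-degree, and the proof uses the independence of
the gates from the wiring. We have also proved no lower bounds. The chaotic
five-input connective of~\cite{MDMM} is covered by neither theorem, and
Theorem~\ref{thm:signed} gives no speedup when the average sensitivity exceeds one
by a constant. Growth of damage cannot by itself imply hardness, since circuits of
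XOR gates can be evaluated by matrix multiplication. Whether any randomly wired
ensemble of nonlinear, damage-amplifying gates is hard on average for $\NC$
remains open.

\end{document}
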